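\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\S{{\mathbb S}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\dx}{\dif x}
\newcommand{\dy}{\dif y}
\newcommand{\aleq}{\precsim}
\newcommand{\ageq}{\succsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Minimizers of every degree and Hopf invariant]{Minimizing $W^{s,n/s}$-harmonic maps on $\S^2$ and $\S^3$\\ of every degree and Hopf invariant for small $s$}
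\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $n\in\{2,3\}$ each homotopy class of maps $\S^n\to\S^\ell$ contains a minimizer of the conformally invariant $W^{s,n/s}$-energy, provided $s$ is small enough depending on the class. This covers all degrees on $\S^2$ and $\S^3$ and all Hopf invariants. We also identify the limit problem as $s\to0^+$. Minimizers converge to maps with values in the vertices of a regular simplex, and the minimal energy is governed by a nonlocal partition problem. Bubbling is excluded because two bubbles lose energy when they are joined along interfaces of their partitions.
\end{abstract}

\maketitle
\tableofcontents
\sloppy

\section{Introduction}
For $s\in(0,1)$ and $u\colon\S^n\to\S^\ell$ consider the conformally invariant energy
\[
 \E_s(u)\coloneqq\int_{\S^n}\int_{\S^n}\frac{|u(x)-u(y)|^{n/s}}{|x-y|^{2n}}\dx\dy ,
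\]
where all distances are Euclidean. Maps of finite energy have a homotopy class \cite{BN}, and we set
\[
 \#_s\alpha\coloneqq\inf\{\E_s(u)\colon u\in W^{s,n/s}(\S^n,\S^\ell),\ u\in\alpha\},\qquad\alpha\in\pi_n(\S^\ell).
\]
The basic problem is to decide for which $\alpha$ this infimum is attained. A minimizing sequence may split into bubbles which lie in other classes, and Mazowiecka--Schikorra proved that nothing worse happens.

\begin{theorem}[{\cite{MS1}, \cite[Theorem 3.2]{MS2}}]\label{th:identity}
Let $\ell\ge2$, $s\in(0,1)$ and $\alpha\in\pi_n(\S^\ell)\setminus\{0\}$. Then $\alpha=\alpha_1+\dots+\alpha_k$ for some nonzero classes such that each $\#_s\alpha_i$ is attained and $\#_s\alpha=\sum_i\#_s\alpha_i$.
\end{theorem}

Thus the attained classes generate $\pi_n(\S^\ell)$, and by \cite{MS2} the generators can be chosen locally independent of $s$. When $\pi_n(\S^\ell)=\mathbb Z$, this does not single out any attained class, not even degree one.

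More is known on the circle. Existence in degree one was obtained for certain ranges of $s$ in \cite{M15,MS2,KM}. Martino--Mazowiecka--Schikorra then showed that Blaschke products are the minimizers for $s\ge\frac14$ \cite{MMS2}, and that the identity is not minimizing for $s<\frac18$ \cite{MMS1}. In $\pi_3(\S^2)$, Rivi\`ere \cite{R98} found infinitely many classes with a minimizer of the $3$-energy. We refer to \cite{DGM} for fractional counterparts. These arguments rest on the sublinear growth of the minimal energy and do not reach a prescribed class.

Our main result gives existence in any prescribed class for small $s$, in dimensions two and three. All nontrivial groups $\pi_n(\S^\ell)$ with $n\in\{2,3\}$ are covered.

\begin{theorem}\label{th:main}
Let $(n,\ell)\in\{(2,2),(3,3),(3,2)\}$ and $\alpha\in\pi_n(\S^\ell)\setminus\{0\}$. There is $s_\alpha>0$ such that for all $s\in(0,s_\alpha)$ the infimum $\#_s\alpha$ is attained, and
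\begin{equation}\label{eq:strict}
 \#_s\alpha<\#_s\beta+\#_s(\alpha-\beta)\qquad\text{for all }\beta\in\pi_n(\S^\ell)\setminus\{0,\alpha\}.
\end{equation}
\end{theorem}

This is in contrast with the local case. For the $n$-energy of maps $\S^n\to\S^n$ the infimum is proportional to the absolute value of the degree, and for $n=3$ Liouville's theorem leaves minimizers only in the degrees $0,\pm1$. Proportionality also holds on the circle for $s\ge\frac14$ \cite{MMS2}. It fails here.

\begin{corollary}\label{co:degree}
For maps $\S^n\to\S^n$, $n\in\{2,3\}$, there is $s_0>0$ such that for all $s\in(0,s_0)$ the infimum $\#_s1$ is attained and $\#_sd<|d|\,\#_s1$ for every degree $|d|\ge2$.
\end{corollary}

In particular, for these $s$ the best constant in the Bourgain--Brezis--Mironescu inequality $|\deg u|\le C\E_s(u)$ \cite{BBM} is strictly larger than the best constant for maps of degree one.

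Our second main result, from which Theorem~\ref{th:main} follows, describes the limit $s\to0^+$. The study of this limit was proposed in \cite[Remark 1.7]{MS2}. Let $N\coloneqq\ell+2$ and let $v_1,\dots,v_N\in\S^\ell$ be the vertices of a regular simplex, so that for $i\ne j$
\[
 v_i\cdot v_j=-\frac1{N-1},\qquad |v_i-v_j|=L\coloneqq\sqrt{\frac{2N}{N-1}}.
\]
A \emph{configuration} $w$ consists of a measurable partition $A_1,\dots,A_N$ of $\S^n$ and measurable weights $w_{ij}\colon\S^n\to[0,\infty)$, $i\ne j$, such that
\[
 w_{ij}=0\ \text{ outside }A_i,\qquad\prod_{j\ne i}w_{ij}\ge1\ \text{ on }A_i .
\]
Its energy is
\[
 \F(w)\coloneqq\sum_{i\ne j}\int_{\S^n}\int_{\S^n}\frac{w_{ij}(x)\,w_{ji}(y)}{|x-y|^{2n}}\dx\dy .
\]
A configuration of finite energy has a class $[w]\in\pi_n(\S^\ell)$, see Section~\ref{s:prelim}. Set $\#_0\alpha\coloneqq\inf\{\F(w)\colon[w]=\alpha\}$.

\begin{theorem}\label{th:limit}
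Let $(n,\ell)$ be as in Theorem~\ref{th:main} and let $\alpha,\beta\in\pi_n(\S^\ell)\setminus\{0\}$.
\begin{enumerate}
\item The infimum $\#_0\alpha\in(0,\infty)$ is attained, and $L^{-n/s}\#_s\alpha\to\#_0\alpha$ as $s\to0^+$.
\item We have $\#_0(\alpha+\beta)<\#_0\alpha+\#_0\beta$.
\item Let $s_\nu\to0$ and let $u_\nu$ attain $\#_{s_\nu}\alpha$. Up to M\"obius maps of $\S^n$, rotations of $\S^\ell$ and a subsequence, $u_\nu\to\sum_iv_i\chi_{A_i}$ in $L^1$, where $(A_i)$ is the partition of a minimizer for $\#_0\alpha$.
\end{enumerate}
\end{theorem}

For $n=\ell$ the number $L$ is the optimal threshold in Nguyen's degree estimate \cite{N07}, and it appears here for the same geometric reason.

Let us describe the proof. When $p=n/s$ is large, a map of low energy stays within $O(1/p)$ of the vertices outside a small set, and $w_{ij}$ records the factor $(|u-v_j|/L)^p$. This leads to matching upper and lower bounds, up to bubbling (Propositions~\ref{pr:upper} and~\ref{pr:lower}). We then show that every nontrivial minimizer of $\F$ contains a ball in which exactly two of the sets $A_i$ meet. A suitable blow-up there is a flat interface with a \emph{universal} profile $|x_1|^\sigma$, $\sigma=\frac{n\ell}{2\ell+1}$ (Proposition~\ref{pr:flat}). Any two minimizers can therefore be joined by an inversion, and this lowers the energy because $\sigma<\frac n2$ (Proposition~\ref{pr:glue}).

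Several ideas are borrowed. Restoring compactness by a gluing with strict gain goes back to Brezis--Coron \cite{BC}, and reading the topology from the zeros of an averaged extension is taken from \cite{BBM}. Lemma~\ref{la:infiltration} is an analogue of the infiltration lemma for minimal clusters, see \cite{Maggi}. The comparison of a minimizer with its translates is due to Savin--Valdinoci \cite{SV}, and in quantitative form to Cinti--Serra--Valdinoci \cite{CSV}.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The number $s_\alpha$ comes from a compactness argument. We do not prove that it can be chosen independently of $\alpha$.
\item The restriction on $(n,\ell)$ is essential in Lemmas~\ref{la:integrable} and~\ref{la:profile}, which control the transitions between the vertices. We make no claim in higher dimensions.
\end{enumerate}
\end{remark}

\subsection*{Notation}
Throughout, $(n,\ell)$ is as in Theorem~\ref{th:main}, $p=n/s$, and $K(x,y)=|x-y|^{-2n}$. The measure $K\dx\dy$ is M\"obius invariant and keeps its form in a stereographic chart $\R^n$. Charts and M\"obius maps preserve orientation. The indices $1,\dots,N$ are called \emph{labels}. The \emph{density} of a set $S$ in a ball $B$ is $|S\cap B|/|B|$. The symbols $\aleq$, $\ageq$, $\approx$ hide constants which do not depend on the parameters being varied.

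\section{Preliminary results}\label{s:prelim}
Besides Theorem~\ref{th:identity} we use three known facts about $\E_s$. The infimum $\#_s\alpha$ may be taken over continuous maps, and minimizers are continuous, see \cite{MS1}. Moreover, see \cite[Proposition 2.2]{MS2},
\begin{equation}\label{eq:subadd}
 \#_s(\alpha+\beta)\le\#_s\alpha+\#_s\beta .
\end{equation}

\subsection{The homotopy class of a configuration}
For a configuration $w$ we write
\[
 \mu_w(x,y)\coloneqq\sum_{i\ne j}w_{ij}(x)w_{ji}(y)K(x,y),\qquad\Phi_{ji}(x)\coloneqq\int w_{ji}(y)K(x,y)\dy .
\]
The energy density $e(x)\coloneqq\int\mu_w(x,y)\dy$ equals $\sum_{j\ne i}w_{ij}\Phi_{ji}$ on $A_i$.

We view $\S^n$ as the boundary of the hyperbolic space $\Hy=\Hy^{n+1}$ with origin $o$. Let $\omega_z=P_z(y)\dy$ be the visual probability measure of $z\in\Hy$. Thus $\omega_o$ is the normalized surface measure, and in the half-space model
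\[
 P_{(x,r)}(y)=c_n\,r^n(r^2+|x-y|^2)^{-n}.
\]
The function $k_z(x,y)\coloneqq P_z(x)P_z(y)/K(x,y)$ is bounded uniformly in $z$. It tends to zero almost everywhere when $z$ tends to a boundary point. Set
\[
 \theta_i(z)\coloneqq\omega_z(A_i),\qquad m_{ij}(z)\coloneqq\int w_{ij}\dif\omega_z,\qquad U_w\coloneqq\sum_i\theta_iv_i .
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \theta_i^{N-1}\le\prod_{j\ne i}m_{ij}.
\end{equation}
Multiplying over $i$ we obtain
\begin{equation}\label{eq:kz}
 \Big(\prod_i\theta_i(z)\Big)^{2/N}\le\sum_{i\ne j}m_{ij}(z)m_{ji}(z)=\iint k_z\,\mu_w .
\end{equation}
If $\F(w)<\infty$, it follows that $U_w(z)$ approaches the boundary of the simplex as $z$ leaves compact sets. Also, $U_w(z)=0$ means that all $\theta_i(z)=1/N$, so that $\iint k_z\mu_w\ge N^{-2}$. In particular $\F(w)\ageq1$ if $U_w$ has a zero.

For a continuous $U\colon\Hy\to\R^{\ell+1}$ with compact zero set, let $[U]\in\pi_n(\S^\ell)$ be the class of $U/|U|$ on large geodesic spheres. We define $[w]\coloneqq[U_w]$. It depends only on the partition. If $[w]\ne0$, then $U_w$ has a zero, so all $A_i$ have positive measure, and then $\F(w)<\infty$ implies $w_{ij}\in L^1(\S^n)$. For a continuous $u\colon\S^n\to\S^\ell$ we set $U_u(z)\coloneqq\int u\dif\omega_z$, and $[U_u]$ is the class of $u$.

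\begin{lemma}\label{la:sum}
Let $g^1_\nu,\dots,g^k_\nu$ be M\"obius maps such that the mutual distances of the points $z^a_\nu\coloneqq g^a_\nu(o)$ tend to infinity.
\begin{enumerate}
\item Let $U_\nu$ and $U^a$ have compact zero sets, and let $R^a_\nu U_\nu\circ g^a_\nu\to U^a$ locally uniformly for some $R^a_\nu\in SO(\ell+1)$. If the zeros of $U_\nu$ stay at bounded distance from $\{z^1_\nu,\dots,z^k_\nu\}$, then $[U_\nu]=\sum_a[U^a]$ for large $\nu$.
\item Let $w_\nu$ and $w^a$ be configurations of finite energy. Assume that the partition of $w_\nu\circ g^a_\nu$ converges in measure to that of $w^a$, and that
\[
 \iint\Big(\mu_{w_\nu}-\sum_a\mu_{w^a\circ(g^a_\nu)^{-1}}\Big)_+\to0 .
\]
Then $[w_\nu]=\sum_a[w^a]$ for large $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $U_\nu$ does not vanish outside $k$ disjoint balls of a fixed large radius around the points $z^a_\nu$. Hence $[U_\nu]$ is the sum of the classes on their boundaries, and these are eventually $[U^a]$. In (2), if $z_\nu$ moves away from all $z_\nu^a$, then $\iint k_{z_\nu}\mu_{w_\nu}\to0$. So $z_\nu$ is eventually not a zero of $U_{w_\nu}$, and (1) applies.
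\end{proof}

\subsection{Simplicial configurations}
We fix the exponents
\[
 \kappa\coloneqq\frac45,\qquad\kappa'\coloneqq\frac76\,\kappa=\frac{14}{15},\qquad\gamma\coloneqq2(N-1)\kappa .
\]
They satisfy
\begin{equation}\label{eq:exponents}
 \gamma>n+\ell(2\kappa'-1),
\end{equation}
since $\frac{24}5>3+\frac{26}{15}$ and $\frac{32}5>3+\frac{13}5$.

We triangulate either $\S^n$, with a small constant mesh $h$, or an open ball $B\subset\R^n$, with mesh $h(x)=\frac1{10}\min\{\delta,\dist(x,\partial B)\}$. This means that every $n$-simplex $T$ satisfies $h\aleq\diam T\le h$ on $T$, and is uniformly bi-Lipschitz to a regular simplex of the same diameter by its barycentric coordinates. Such triangulations are obtained by subdividing the faces of a cube, respectively Whitney cubes.

Assign a label $i(q)$ to each vertex $q$. The labeling is \emph{admissible} if no simplex carries all $N$ labels. Let $b_j$ be the sum of the hat functions of the vertices with label $j$, and set
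\[
 t_j\coloneqq1-\frac{b_j}{\max_kb_k},\qquad\tilde A_i\coloneqq\{t_i=0\}.
\]
Then $|\nabla t_j|\aleq1/h$, and the sets $\tilde A_i$ form a partition up to a null set. On $\tilde A_i$ we define
\[
 Z\coloneqq\prod_{k\ne i}t_k^{-1}\ge1,\qquad\zeta_{ij}\coloneqq\big(t_j^{N-1}Z\big)^\kappa ,
\]
so that $\prod_{j\ne i}\zeta_{ij}=1$. If $x\in\tilde A_i$ and $y\in\tilde A_j$, then $t_i(x)=t_j(y)=0$, whence
\begin{equation}\label{eq:zeta}
 \zeta_{ij}(x)\zeta_{ji}(y)\aleq\min\Big\{1,\frac{|x-y|}{h(x)}\Big\}^{\gamma}Z(x)^{\kappa'}Z(y)^{\kappa'}\eqqcolon D(x,y).
\end{equation}

\begin{lemma}\label{la:integrable}
For an admissible labeling and all $n$-simplices $T,T'$,
\[
 \int_TZ^{\kappa'}\aleq|T|,\qquad\int_T\int_{T'}DK\aleq\frac{|T|\,|T'|}{\diam(T\cup T')^{2n}} .
\]
\end{lemma}
\begin{proof}
Rescale so that $T$ has unit size. On $T\cap\tilde A_i$ we have $t_k=1$ if the label $k$ does not occur on $T$. For the at most $\ell$ other labels $k\ne i$ we have $t_k\ge b_i-b_k\ge0$. In barycentric coordinates these functions $b_i-b_k$ are affine, belong to a finite list, and have linearly independent gradients. Hence, for $1\le\lambda<1/\kappa'$ and every ball $B_\rho$ of radius $\rho\aleq1$,
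\[
 \int_TZ^{\lambda\kappa'}\le C_\lambda,\qquad\int_{T\cap B_\rho}Z^{\kappa'}\aleq\rho^{n-\ell\kappa'} .
\]
This gives the first claim. It also gives the second, unless $\dist(T,T')\le\diam T+\diam T'$.

In that case $T'$ has size $\approx1$ too. Let $f=Z^{\kappa'}\chi_{T\cup T'}$ and let $f_\rho$ be its average over balls of radius $\rho$. Then
\[
 \iint_{|x-y|\le\rho}f(x)f(y)\aleq\rho^n\|f_\rho\|_{L^2}^2\aleq\rho^n\|f_\rho\|_{L^\infty}^{2-\lambda}\|f\|_{L^\lambda}^\lambda\aleq\rho^{n-\ell\kappa'(2-\lambda)} .
\]
So the pairs with $|x-y|\approx\rho$ contribute at most $C\rho^{\gamma-n-\ell\kappa'(2-\lambda)}$. By \eqref{eq:exponents} the exponent is positive for $\lambda$ close to $1/\kappa'$, and we sum over dyadic $\rho$.
\end{proof}

Suppose that each vertex $q$ also carries numbers $c_{qj}>0$, $j\ne i(q)$, with $\prod_jc_{qj}\ge1$. On $T\cap\tilde A_i$ we set $\tilde w_{ij}\coloneqq c_{qj}\zeta_{ij}$, where $q$ is a chosen vertex of $T$ with label $i$. For an admissible labeling we call $\tilde w$ a \emph{simplicial configuration}.

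A vertex $q$ is \emph{sampled from} a configuration $w$ if $A_{i(q)}$ has density at least $1/N$ in $B_q\coloneqq B(q,h(q))$, and $c_{qj}$ is the mean of $w_{i(q)j}$ over $A_{i(q)}\cap B_q$. The constraint on the product then follows from H\"older's inequality. The balls $B_q$ have bounded overlap. For sampled vertices $q\in T$, $q'\in T'$ with labels $i\ne j$ we have
\begin{equation}\label{eq:sample}
 c_{qj}|T|\aleq\int_{B_q}w_{ij},\qquad c_{qj}c_{q'i}\frac{|T|\,|T'|}{\diam(T\cup T')^{2n}}\aleq\int_{B_q}\int_{B_{q'}}\mu_w .
\end{equation}
Finally, if one simplex has vertices $q_1,\dots,q_N$ with labels $1,\dots,N$, then $\prod_{i<j}c_{q_ij}c_{q_ji}\ge1$. Hence a labeling is admissible as soon as
\begin{equation}\label{eq:admissible}
 c_{q\,i(q')}\,c_{q'i(q)}<1\quad\text{for all adjacent vertices $q,q'$ with different labels.}
\end{equation}

\section{Upper bound for the minimal energy}
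In this section we turn configurations into continuous maps.

\begin{proposition}\label{pr:upper}
For every $\alpha$ we have $\limsup_{s\to0^+}L^{-n/s}\#_s\alpha\le\#_0\alpha<\infty$.
\end{proposition}

A map in a nontrivial class takes antipodal values, and such pairs are penalized by the exponentially large factor $(2/L)^p$. The transitions between the vertices must therefore be chosen with care. Let
\[
 \mathcal D\coloneqq\{\psi\in[0,1]^N\colon\min_k\psi_k=0,\ \max_k\psi_k=1\},
\]
and write $Z(\psi)\coloneqq\prod_{k\ne i}\psi_k^{-1}\in[1,\infty]$ if $\psi_i=0$.

\begin{lemma}\label{la:profile}
There is a Lipschitz map $\varphi\colon\mathcal D\to[0,1]^N$ with $|\varphi|=1$ such that $\Theta\coloneqq\sum_k\varphi_kv_k/|\sum_k\varphi_kv_k|$ is Lipschitz and the following holds.
\begin{enumerate}
\item If $\psi_k=1$, then $\varphi_k=0$.
\item If $\psi_i=0$ and $\psi_k\ge1-\eps$ for $k\ne i$, then $\varphi_k=1-\psi_k+O(\eps^2)$ for all $k$.
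\item If $0<\tau\le1$ and $\max\{\psi_k,\tau\}=\max\{\psi'_k,\tau\}$ for all $k$, then
\[
 |\Theta(\psi)-\Theta(\psi')|\le L\,\tau\,\big(Z(\psi)Z(\psi')\big)^{\frac7{12(N-1)}} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_i=0$ and let $M(\tau)\ge1$ be the number of $k$ with $\psi_k\le\tau$. We solve
\[
 g'(\tau)=-\frac{g+\tau}{Mg+\tau},\qquad g(1)=0,
\]
on $[0,1]$ and set $\varphi_k\coloneqq g(\psi_k)$. We have $1/N\le-g'\le1$, so $g+\tau\ge1/N$. Changing $\psi$ by $\eps$ changes $M$ only on a set of measure at most $N\eps$. By Gronwall's lemma $\varphi$ is Lipschitz, and (1) is clear.

Define vectors $\phi(\tau),f(\tau)\in\R^N$ by
\[
 \phi_k(\tau)\coloneqq g(\max\{\psi_k,\tau\}),\qquad f(\tau)\coloneqq\phi(\tau)+\tau\mathbf e_i .
\]
Then $f(1)=\mathbf e_i$, $f(0)=\varphi$, and $\frac12(|f|^2)'=(Mg+\tau)g'+g+\tau=0$. So $|\varphi|=1$. Since one coordinate of $\varphi$ vanishes, $\sum_k\varphi_kv_k$ stays away from zero, and $\Theta$ is Lipschitz. Claim (2) follows from $|\varphi|=1$ and $g(\tau)=1-\tau+O((1-\tau)^2)$.

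Let a bar denote the orthogonal projection along $(1,\dots,1)$, and let $S\coloneqq\sum_kf_k$. Then $|\bar f|^2=1-S^2/N$ and $S'=-(M-1)\tau/(Mg+\tau)$. Therefore
\[
 \tau\frac{\mathrm d}{\mathrm d\tau}\log|\bar f|=\frac{M-1}{N-1}\,\Xi,\qquad\Xi\coloneqq\frac{S}{Mg+\tau}\cdot\frac{(N-1)\tau^2}{N|\bar f|^2}.
\]
Assume $M\ge2$ and $0<\tau<1$. The entries of $\phi$ lie in $[0,g]$, two of them equal $g$, and one equals $0$. Hence $S\le\tau+(N-1)g$ and
\[
 N|\bar f|^2=(N-1)\tau^2+2\tau\sum_k(g-\phi_k)+N|\bar\phi|^2\ge(N-1)\tau^2+2\tau g+\tfrac23Ng^2 .
\]
With $y=g/\tau$ we get
\[
 \Xi\le\frac{(N-1)\big(1+(N-1)y\big)}{(1+2y)\big(N-1+2y+\frac23Ny^2\big)}\le\frac76 .
\]
Indeed, $7$ times the denominator minus $6$ times the numerator is at least $3+2y$ for $N=4$, and at least $4-26y+51y^2>0$ for $N=5$. Since $\int_0^1(M-1)\frac{\mathrm d\tau}\tau=\log Z(\psi)$, integration yields
\begin{equation}\label{eq:barphi}
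 |\bar\varphi|\ge\sqrt{1-1/N}\;Z(\psi)^{-\frac7{6(N-1)}} .
\end{equation}

In the situation of (3), $\phi(\tau)$ is the same for $\psi$ and $\psi'$. Write $\varphi=\phi(\tau)+\xi$ and $\varphi'=\phi(\tau)+\xi'$ for the values at $\psi$ and $\psi'$. The entries of $\xi$ are nonnegative, and vanish unless $\phi_k(\tau)=g(\tau)$. So $|\varphi|=|f(\tau)|$ reads
\[
 |\xi|^2+2g\sum_k\xi_k=\tau^2+2g\tau .
\]
As $\sum_k\xi_k\ge|\xi|$, this forces $|\xi|\le\tau$. Likewise $|\xi'|\le\tau$, and $\xi\cdot\xi'\ge0$, so $|\varphi-\varphi'|\le\sqrt2\,\tau$. The map $\bar\varphi\mapsto\sum_k\varphi_kv_k$ is a multiple of an isometry. Hence
\[
 |\Theta(\psi)-\Theta(\psi')|=\Big|\frac{\bar\varphi}{|\bar\varphi|}-\frac{\bar\varphi'}{|\bar\varphi'|}\Big|\le\frac{|\varphi-\varphi'|}{\sqrt{|\bar\varphi|\,|\bar\varphi'|}},
\]
and (3) follows from \eqref{eq:barphi}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
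We may assume $\alpha\ne0$.

\emph{Step 1: reduction to simplicial configurations.}
The class of a simplicial configuration on $\S^n$ is that of the map $\sum_kb_kv_k/|\sum_kb_kv_k|$. Indeed, at each $x$ some $b_k$ vanishes, and then $\theta_k(z)\to0$ as $z\to x$. So the linear homotopy to $U_{\tilde w}$ on a large sphere avoids the origin. By simplicial approximation every class arises in this way. Taking $c_{qj}=1$, we get $\#_0\alpha<\infty$ from \eqref{eq:zeta} and Lemma~\ref{la:integrable}.

Now let $[w]=\alpha$, and let $w_h$ be obtained by sampling all vertices from $w$ at mesh $h$. By \eqref{eq:sample} and \eqref{eq:admissible} the labeling is admissible for small $h$. By Lebesgue's theorem, almost every $x\in A_i$ lies for small $h$ in a simplex whose only label is $i$, and $w_h(x)\to w(x)$.

Let $\bar\mu_h$ be the average of $\mu_{w_h}$ over the products $T\times T'$. Then $\bar\mu_h\to\mu_w$ almost everywhere. By Lemma~\ref{la:integrable} and \eqref{eq:sample}, $\bar\mu_h(x,y)$ is bounded by a multiple of the mean of $\mu_w$ over $B(x,2h)\times B(y,2h)$, so it is equi-integrable. Thus $\F(w_h)\to\F(w)$. By Scheff\'e's lemma $\mu_{w_h}\to\mu_w$ in $L^1$, and Lemma~\ref{la:sum} gives $[w_h]=\alpha$ for small $h$. It therefore suffices to treat a simplicial configuration.

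Decreasing the numbers $c_{qj}$, we may assume $\prod_jc_{qj}=1$. Let $\Pi_i$ be the projection onto $v_i^\perp$. The map $\xi\mapsto(\xi\cdot v_j)_{j\ne i}$ is a bijection from $v_i^\perp$ onto the vectors with sum zero. So the weights have the form
\begin{equation}\label{eq:eta}
 \tilde w_{ij}=\zeta_{ij}\exp\big(-\Pi_i\eta\cdot v_j/L^2\big)\quad\text{on }\tilde A_i
\end{equation}
with a bounded $\eta\colon\S^n\to\R^{\ell+1}$. By dominated convergence we may assume that $\eta$ is smooth.

\emph{Step 2: the maps.}
By admissibility $t(x)=(t_k(x))_k\in\mathcal D$. With powers taken coordinatewise, set
\[
 \Theta_p(x)\coloneqq\Theta\big(t(x)^{\gamma/p}\big),\qquad u_p\coloneqq\frac{\Theta_p+\eta/p}{|\Theta_p+\eta/p|}.
\]
The vectors $\varphi(t^{\gamma/p})$ and $(b_k)_k$ are nonnegative, nonzero, and have a common vanishing coordinate. A linear homotopy thus shows $u_p\in\alpha$ for large $p$.

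By Lemma~\ref{la:profile}(2), for almost every $x\in\tilde A_i$,
\[
 p\,(u_p(x)-v_i)\to\xi(x)\coloneqq\Pi_i\Big(\eta-\gamma\sum_{k\ne i}v_k\log t_k\Big).
\]
For $j,k\ne i$ we have $-\Pi_iv_k\cdot v_j/L^2=\frac1{2(N-1)}-\frac12\delta_{jk}$. Comparing with \eqref{eq:eta}, we find $\exp(-\xi\cdot v_j/L^2)=\tilde w_{ij}$. Consequently
\begin{equation}\label{eq:pointwise}
 L^{-p}|u_p(x)-u_p(y)|^pK(x,y)\to\mu_{\tilde w}(x,y)\quad\text{almost everywhere.}
\end{equation}

\emph{Step 3: domination.}
Fix $x,y$ and let $\rho\coloneqq\max_k|t_k(x)-t_k(y)|\aleq|x-y|$. We claim that for $p\ge\gamma$
\begin{equation}\label{eq:dom}
 L^{-p}|\Theta_p(x)-\Theta_p(y)|^p\aleq\rho^\gamma Z(x)^{\kappa'}Z(y)^{\kappa'} .
\end{equation}
For $2\rho\ge1$ this is Lemma~\ref{la:profile}(3) with $\tau=1$. For $0<2\rho<1$ define $t^*\in\mathcal D$ by $t^*_k=t_k(x)$ if $t_k(x)>2\rho$, and $t_k^*=\min\{t_k(y),2\rho\}$ otherwise. Then $t_k^*\ge\frac23t_k(y)$, and Lemma~\ref{la:profile}(3) with $\tau=(2\rho)^{\gamma/p}$ gives \eqref{eq:dom} with $\Theta((t^*)^{\gamma/p})$ in place of $\Theta_p(y)$. Whenever $t^*_k\ne t_k(y)$, both numbers are at least $\rho$ and differ by at most $\rho$. Since $\Theta$ is Lipschitz,
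\[
 \big|\Theta((t^*)^{\gamma/p})-\Theta_p(y)\big|\le\frac Cp\,\rho^{\gamma/p}.
\]
As $(1+C/p)^p$ is bounded, \eqref{eq:dom} follows.

Finally, $|u_p(x)-u_p(y)|\le(1+\frac Cp)|\Theta_p(x)-\Theta_p(y)|+\frac Cp|x-y|$. Hence the left-hand side of \eqref{eq:pointwise} is bounded by a multiple of $DK$, which is integrable by Lemma~\ref{la:integrable}. We conclude that $L^{-p}\E_s(u_p)\to\F(\tilde w)$.
\end{proof}

\section{Compactness and lower bound}

\begin{proposition}\label{pr:lower}
Let $s_\nu\to0$ and let $u_\nu\colon\S^n\to\S^\ell$ be continuous, not null-homotopic, with $\E_{s_\nu}(u_\nu)\aleq L^{n/s_\nu}$. After passing to a subsequence, there are configurations $w^1,\dots,w^k$, $k\ge1$, such that
\[
 [u_\nu]=\sum_a[w^a],\qquad\F(w^a)\ageq1,\qquad\sum_a\F(w^a)\le\liminf_{\nu\to\infty}L^{-n/s_\nu}\E_{s_\nu}(u_\nu).
\]
Moreover, $R_\nu^au_\nu\circ g_\nu^a\to\sum_iv_i\chi_{A_i^a}$ in $L^1$ for some rotations $R^a_\nu$ and M\"obius maps $g^a_\nu$.
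\end{proposition}
\begin{proof}
Write $p=n/s_\nu$ and $F(a,b)\coloneqq(|a-b|/L)^p$. In Steps 1--3 we assume $U_{u_\nu}(o)=0$, and we pass to subsequences freely. Since $K\ageq1$ on $\S^n$,
\begin{equation}\label{eq:Fbound}
 \iint F(u_\nu(x),u_\nu(y))\dx\dy\aleq1 .
\end{equation}

\emph{Step 1: the simplex.}
Let $\lambda$ be a weak limit of the image of $\omega_o$ under $u_\nu$. It has mean zero. By \eqref{eq:Fbound}, $a\cdot b\ge-\frac1{\ell+1}$ for $a,b$ in its support. Hence
\[
 0\le\iint(1-a\cdot b)\Big(a\cdot b+\frac1{\ell+1}\Big)\dif\lambda\dif\lambda=\frac1{\ell+1}-\Big|\int a\otimes a\dif\lambda\Big|^2\le0,
\]
because the last matrix has trace one. So distinct points of the support have scalar product $-\frac1{\ell+1}$, and the support is finite. Since the mean is zero, each of its points has mass $1/N$. Thus $\lambda$ is uniform on the vertices of a regular simplex.

\emph{Step 2: the rotation.}
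By \eqref{eq:Fbound} and Chebyshev's inequality we can choose values $a_1,\dots,a_N$ of $u_\nu$ which converge to these vertices and satisfy
\[
 F(a_i,a_j)\aleq1,\qquad\int F(u_\nu,a_j)\aleq1 .
\]
Then $\eps_{ij}\coloneqq a_i\cdot a_j+\frac1{N-1}\ge-C/p$ for $i\ne j$. There is a relation $\sum_ic_ia_i=0$ with $c_i\to1$, and squaring it gives
\[
 \sum_{i\ne j}c_ic_j\eps_{ij}=\frac1{N-1}\sum_{i\ne j}c_ic_j-\sum_ic_i^2\le0 .
\]
Hence $|\eps_{ij}|\aleq1/p$, so the Gram matrices of $(a_i)$ and $(v_i)$ differ by $O(1/p)$. After relabeling the $a_i$ and rotating $u_\nu$, we may therefore assume $|a_i-v_i|\aleq1/p$. It follows that
\begin{equation}\label{eq:L1}
 \int F(u_\nu,v_j)\aleq1\qquad\text{for all }j .
\end{equation}

\emph{Step 3: the limit configuration.}
Set
\[
 A_i^\nu\coloneqq\{|u_\nu-v_i|\le p^{-2/3}\},\qquad w_{ij}^\nu\coloneqq F(u_\nu,v_j)\chi_{A_i^\nu}.
\]
For $a\in\S^\ell$ near $v_i$ we have $\max_j|a-v_j|\ge L+c|a-v_i|$. So by Step 1 and \eqref{eq:L1}, the measure of the complement of $\bigcup_iA^\nu_i$ tends to zero. If $v_i+\xi$ and $v_j+\xi'$ lie on $\S^\ell$, $i\neq j$, and $|\xi|,|\xi'|\le p^{-2/3}$, then
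\[
 \log F(v_i+\xi,v_j+\xi')=-p\,(\xi\cdot v_j+\xi'\cdot v_i)/L^2+O(p^{-1/3}).
\]
Therefore, uniformly for $x\in A_i^\nu$ and $y\in A_j^\nu$,
\[
 F(u_\nu(x),u_\nu(y))=(1+o(1))\,w^\nu_{ij}(x)w^\nu_{ji}(y),\qquad\prod_{k\ne i}w^\nu_{ik}(x)=1+o(1).
\]
Let $\chi_i$ be the weak limit of $\chi_{A_i^\nu}$, so that $\sum_i\chi_i=1$. Let $\bar w_{ij}$ be the absolutely continuous part of the weak limit of the measures $w^\nu_{ij}\dx$. H\"older's inequality on small balls and differentiation give $\prod_{j\ne i}\bar w_{ij}\ge\chi_i^{N-1}$. For every continuous $0\le\eta\le1$ vanishing near the diagonal,
\begin{equation}\label{eq:lsc}
 \sum_{i\ne j}\iint\eta\,\bar w_{ij}(x)\bar w_{ji}(y)K\le\liminf_{\nu\to\infty}\iint\eta\,F(u_\nu(x),u_\nu(y))K .
\end{equation}
A set $G$ of positive measure has $\int_G\int_GK=\infty$, as one sees at a density point. So $\chi_i\chi_j=0$ for $i\ne j$. Thus $\chi_i=\chi_{A_i}$ for a partition, and $u_\nu\to\sum_iv_i\chi_{A_i}$ in $L^1$. The weights $w_{ij}\coloneqq\bar w_{ij}\chi_{A_i}$ define a configuration of finite energy, and $U_{u_\nu}\to U_w$ locally uniformly. Since $U_w(o)=0$, we have $\F(w)\ageq1$.

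\emph{Step 4: all bubbles.}
The maps $U_{u_\nu}$ have zeros. Let $z^1_\nu,\dots,z^k_\nu$ be zeros with diverging mutual distances, and choose $g^a_\nu$ with $g^a_\nu(o)=z^a_\nu$. Steps 1--3 applied to $u_\nu\circ g_\nu^a$ yield configurations $w^a$.

For $a\ne b$, a subsequence of $(g_\nu^a)^{-1}g_\nu^b$ converges to a constant, locally uniformly away from one point. So if a compact subset of $\S^n$ avoids these finitely many points and constants, its images under $g^1_\nu,\dots,g^k_\nu$ are eventually disjoint. Adding the inequalities \eqref{eq:lsc} and exhausting by such sets gives the asserted bound for $\sum_a\F(w^a)$.

In particular $k$ is bounded, and we take it maximal. Then all zeros stay at bounded distance from $\{z_\nu^1,\dots,z_\nu^k\}$, and Lemma~\ref{la:sum}(1) gives $[u_\nu]=\sum_a[w^a]$.
\end{proof}

\section{Flat interfaces for minimizers of the limit energy}
In this section $w$ minimizes $\F$ in a class $\alpha\ne0$. Constants may depend on $w$. Set
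\[
 \sigma\coloneqq\frac{n\ell}{2\ell+1},\qquad\text{so that}\qquad n-2\sigma=\frac\sigma\ell,\quad n-\sigma=\frac{\ell+1}\ell\,\sigma .
\]
Let $H_1=\{x_1>0\}$ and $H_2=\{x_1<0\}$. By homogeneity there is a unique $c_0>0$ such that $f(x)\coloneqq c_0|x_1|^\sigma$ solves
\begin{equation}\label{eq:f}
 \int_{\{x_1y_1<0\}}f(y)K(x,y)\dy=f(x)^{-1-\frac1\ell}.
\end{equation}
Our goal is the following.

\begin{proposition}\label{pr:flat}
Let $t_\nu\to0^+$. After passing to a subsequence, choosing a suitable chart, and replacing $w$ by another minimizer in $\alpha$, there are a convergent sequence $x_\nu$ and configurations $w^\nu\coloneqq w(x_\nu+t_\nu\,\cdot)$ with the following properties. Here $\{i,j\}=\{1,2\}$, $k,k'\ge3$ are distinct, and $R>0$ is arbitrary.
\begin{enumerate}
\item For large $\nu$ only the labels $1,2$ occur in $B_R$.
\item $t_\nu^{-\sigma}w_{ij}^\nu\to f\chi_{H_i}$ boundedly and almost everywhere on $B_R$.
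\item $t_\nu^{\sigma/\ell}w^\nu_{ik}\to f^{-1/\ell}\chi_{H_i}$ in $L^1(B_R)$.
\item $t_\nu^{-n}\Phi^\nu_{ki}\to1$ uniformly on $B_R$, and $\Phi^\nu_{kk'}\aleq t_\nu^n$ on $B_R$.
\item $\displaystyle\lim_{R\to\infty}\limsup_{\nu\to\infty}\int_{|y|>R}\big(t_\nu^{-\sigma}w^\nu_{ij}+t_\nu^{\sigma/\ell}w^\nu_{ik}\big)|y|^{-2n}\dy=0$.
\end{enumerate}
\end{proposition}

\subsection{A Caccioppoli inequality}
Fix any chart. All balls in this subsection and the next are small and centered near the origin. For $z=(x,r)$ set
\[
 \Psi_i\coloneqq\Big(\prod_{j\ne i}m_{ji}\Big)^{\frac1{N-1}},\qquad\Psi\coloneqq\min_i\Psi_i .
\]
The functions $r^{-n}m_{ij}(x,r)$, and hence $r^{-n}\Psi(x,r)$, are positive and nonincreasing in $r$. On $B(x,r)$ we have $\Phi_{ji}\ageq r^{-n}m_{ji}(x,r)$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:elower}
 e\ageq r^{-n}\Psi_i(x,r)\qquad\text{on }A_i\cap B(x,r).
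\end{equation}

\begin{lemma}\label{la:cacc}
For all small $r$ we have $\int_{B(x,r)}e\aleq\Psi(x,r)$.
\end{lemma}
\begin{proof}
Rescale $B(x,r)$ to $B_1$, and write $E(\rho)=\int_{B_\rho}e$ and $\Psi=\Psi(0,1)=\Psi_i(0,1)$ for a suitable $i$. Let $\eps_0$ be small, and let $r$ be so small that $E(2)\le\eps_0$. For $1\le\rho<\rho'\le2$ and $\delta=(\rho'-\rho)/3$ we claim
\begin{equation}\label{eq:hole}
 E(\rho)\aleq E(\rho')-E(\rho)+\delta^{-2n}\Psi .
\end{equation}
This is trivial if $\delta^{-2n}\Psi\ge\eps_0$, so assume the contrary.

Triangulate $B_{\rho'}$ with parameter $\delta$. Give the \emph{inner} vertices, those with $|q|\le\rho+\delta$, the label $i$ and the numbers $c_{qj}=\Psi/m_{ji}$, whose product is one. Sample all other vertices from $w$. Their balls $B_q$ lie in $B_{\rho'}\setminus B_\rho$. By \eqref{eq:sample} the products in \eqref{eq:admissible} are $\aleq E(2)+\delta^{-n}\Psi\aleq\eps_0$, so the labeling is admissible. Let $\tilde w$ be the resulting simplicial configuration in $B_{\rho'}$, extended by $w$.

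We estimate the energy of the pairs with at least one point in $B_{\rho'}$, using \eqref{eq:zeta}, Lemma~\ref{la:integrable} and \eqref{eq:sample}. Terms with two sampled vertices contribute $\aleq E(\rho')-E(\rho)$. So do terms with a sampled vertex $q\in T$ and a point $y\notin B_{\rho'}$, because all values of $K(\cdot,y)$ on $T\cup B_q$ are comparable. Two inner vertices do not interact. A simplex with an inner vertex has diameter $\approx\delta$ and distance at least $\delta$ from $\partial B_{\rho'}$. So the remaining terms contribute
\[
 \aleq\delta^{-2n}\sum_{j\ne i}\frac{\Psi}{m_{ji}}\int\frac{w_{ji}(y)}{(1+|y|)^{2n}}\dy\aleq\delta^{-2n}\Psi .
\]
The total is $\aleq\eps_0$. By Lemma~\ref{la:sum}(2) with $k=1$, applied before rescaling, $[\tilde w]=[w]$ once $\eps_0$ and $r$ are small. Minimality now gives \eqref{eq:hole}.

Filling the hole, we get $E(\rho)\le\vartheta E(\rho')+C(\rho'-\rho)^{-2n}\Psi$ with $\vartheta<1$. Iteration along radii with geometrically decreasing increments, as in \cite[Lemma 6.1]{Giusti}, gives $E(1)\aleq\Psi$.
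\end{proof}

We record three consequences. First, by \eqref{eq:elower} and Lemma~\ref{la:cacc}, the mean of $e$ on a small ball is bounded by a multiple of its essential infimum. Such $A_1$-weights satisfy a reverse H\"older inequality \cite[Chapter V]{Stein}. So there is $\eps_*>0$ with
\begin{equation}\label{eq:Ainfty}
 \int_Se\aleq\Big(\frac{|S|}{r^n}\Big)^{\eps_*}\Psi(x,r)\qquad\text{for }S\subset B(x,r).
\end{equation}

Second, $\int_{B(x,R)}e\aleq(R/r)^n\Psi(x,r)$ for all $R\ge r$. For small $R$ this follows from the lemma and monotonicity, and otherwise from $\F(w)<\infty$. For $z=(x,r)$ we have $k_z(y,y')\aleq(1+\min\{|y-x|,|y'-x|\}/r)^{-2n}$. Summing over dyadic annuli in \eqref{eq:kz}, we obtain
\begin{equation}\label{eq:mm}
 m_{ij}m_{ji}\aleq\Psi\qquad\text{for all }i\ne j .
\end{equation}

Third, suppose that $A_i$ has density at least $c>0$ in $B(x,r)$. Then $\Psi_i\aleq\Psi$ by \eqref{eq:elower} and the lemma. Also $\prod_{j\ne i}m_{ij}m_{ji}\ageq\Psi^{N-1}$ by \eqref{eq:holder}. In view of \eqref{eq:mm}, and with constants depending on $c$,
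\begin{equation}\label{eq:present}
 \Psi_i\approx\Psi\approx m_{ij}m_{ji}\qquad\text{for all }j\ne i .
\end{equation}

\subsection{Balls with exactly two labels}

\begin{lemma}\label{la:infiltration}
Let $J$ consist of one or two labels, and let $S=\bigcup_{k\notin J}A_k$. There is $\eps_{|J|}>0$ such that if $S$ has density at most $\eps_{|J|}$ in a small ball $B(x_0,2r)$, then $|S\cap B(x_0,r)|=0$.
\end{lemma}
\begin{proof}
We treat $|J|=1$ first and then $|J|=2$, by the same argument. Suppose that $x\in B(x_0,r)$ is a density point of $S$. All quantities below are centered at $x$. Let $\eta$ be small and $\eps=\eps_{|J|}<2^{-n}\eta$. Let $\rho<r$ be the largest radius for which $S$ has density $\eta$ in $B(x,\rho)$. Then $\lambda\coloneqq\rho/r$ satisfies $\lambda^n\le2^n\eps/\eta$.

For $t\in[\rho,r]$ and $i\in J$, the set $A_i$ has density $\ageq1$ in $B(x,t)$. For $|J|=1$ this is clear. For $|J|=2$ we take $\eta\le\eps_1/2$. If the density of $A_i$ were below $\eps_1/2$, then the first case would show that $S$ is null near $x$. So \eqref{eq:present} holds at these scales, with constants independent of $\eta$.

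Let $i\in J$ and $k\notin J$. By \eqref{eq:Ainfty} and \eqref{eq:present},
\[
 t^{-n}m_{ik}(t)\int_{B(x,t)}w_{ki}\aleq\int_{S\cap B(x,t)}e\aleq\eta^{\eps_*}m_{ik}(t)m_{ki}(t).
\]
Let $r_l=2^{-l}r\ge\rho$ and $y_l=r_l^{-n}m_{ki}(r_l)$. Splitting the integral into annuli gives
\[
 y_l\aleq y_0+\sum_{l'=0}^lr_{l'}^{-2n}\int_{B(x,r_{l'})}w_{ki}\aleq y_0+\eta^{\eps_*}\sum_{l'=0}^ly_{l'} .
\]
The discrete Gronwall inequality yields, with $\tau=C\eta^{\eps_*}$,
\begin{equation}\label{eq:decay}
 m_{ki}(\rho)\aleq\lambda^{n-\tau}m_{ki}(r).
\end{equation}
By \eqref{eq:present}, $\Psi^{\ell+1}\approx\prod_{k\neq i}m_{ki}$ if $J=\{i\}$, and $\Psi^{2\ell+1}\approx\prod_{k\notin J}m_{ki}m_{kj}$ if $J=\{i,j\}$. In both cases
\[
 \Psi(\rho)\aleq\lambda^{\tau'}\Psi(r),\qquad\tau'\coloneqq(n-\tau)\frac{2\ell}{2\ell+1}.
\]

Now fix $i\in J$, and $k\notin J$ such that $A_k$ has density at least $\eta/N$ in $B(x,\rho)$. By \eqref{eq:decay} and \eqref{eq:mm},
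\[
 m_{ki}(\rho)\aleq\lambda^{n-\tau}\frac{\Psi(r)}{m_{ik}(r)} .
\]
For the $\ell$ labels $j\ne i,k$, we use \eqref{eq:mm} and monotonicity:
\[
 m_{kj}(\rho)\aleq\frac{\Psi(\rho)}{m_{jk}(\rho)}\aleq\lambda^{\tau'-n}\frac{\Psi(r)}{m_{jk}(r)} .
\]
Multiplying, and using \eqref{eq:holder} and $\Psi\le\Psi_k$, we find
\[
 \eta^{N-1}\aleq\lambda^{n-\tau+\ell(\tau'-n)} .
\]
As $\eta\to0$ the exponent tends to $n-\sigma>0$. We fix $\eta$ so that it is positive, and obtain a contradiction for small $\eps$.
\end{proof}

\begin{lemma}\label{la:two}
In a suitable chart there is a small ball $B$ near the origin which meets $A_1$ and $A_2$ in positive measure and all other $A_k$ in null sets.
\end{lemma}
\begin{proof}
Let $y$ be an interior point of the simplex. On large spheres $U_w$ avoids the segment $[0,y]$, so $[U_w-y]=\alpha\ne0$. Hence $U_w$ takes the value $y$. For small $\eps$ we can thus find $z_\eps$ with
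\[
 \theta_1(z_\eps)=\theta_2(z_\eps),\qquad\theta_k(z_\eps)=\eps\quad\text{for }k\ge3 .
\]
Since $\theta_3$ is positive and continuous, $z_\eps$ tends to a boundary point along a sequence $\eps\to0$. In a chart centered there, $z_\eps=(x_\eps,r_\eps)\to0$. Fix $R$ with $\omega_{(0,1)}(B_R)\ge\frac34$. For small $\eps$ the ball $B(x_\eps,Rr_\eps)$ meets $A_1$ and $A_2$ in positive measure. The other labels have density $\aleq\eps$ in its double, and Lemma~\ref{la:infiltration} applies.
\end{proof}

\subsection{Blow-up at the interface: Proof of Proposition~\ref{pr:flat}}
\begin{proof}
\emph{Step 1: growth at the interface.}
Let $\Sigma$ be the set of points of the ball $B$ from Lemma~\ref{la:two} all of whose neighborhoods meet both $A_1$ and $A_2$ in positive measure. It is closed in $B$, and nonempty since $B$ is connected. By Lemma~\ref{la:infiltration} with $|J|=1$, both sets have density $\ageq1$ in all small balls centered on $\Sigma$. Hence $|\Sigma|=0$, and we may assume that $A_1\cap B$ and $A_2\cap B$ are open with union $B\setminus\Sigma$. After a translation and a dilation, $0\in\Sigma$ and $B_8\subset B$.

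For $k\ge3$ the functions $\Phi_{kj}$ are smooth and positive in $B_8$, and $m_{kj}(x,r)\approx r^n$ for $|x|\le6$, $r\le3$. By \eqref{eq:present}, at $x\in\Sigma\cap B_6$ we have $\Psi^{2\ell+1}\approx\prod_{k\ge3}m_{k1}m_{k2}$ and $\Psi^{\ell+1}\approx m_{21}r^{n\ell}\approx m_{12}r^{n\ell}$. Therefore
\begin{equation}\label{eq:growth}
 \Psi\approx r^{2\sigma},\qquad m_{12}\approx m_{21}\approx r^\sigma,\qquad m_{1k}\approx m_{2k}\approx r^{-\sigma/\ell}.
\end{equation}

For fixed $i$ the energy is affine in $(w_{ij})_j$, and the class does not depend on these weights. So they minimize $\sum_jw_{ij}\Phi_{ji}$ pointwise. This means that their product is one and $w_{ij}\Phi_{ji}=e/(\ell+1)$ for all $j\ne i$. With $\lambda_i\coloneqq(\prod_{k\ge3}\Phi_{ki})^{1/\ell}$ and $\{i,j\}=\{1,2\}$, we get on $A_i$
\begin{equation}\label{eq:EL}
 w_{ij}=\Big(\frac{\lambda_i}{\Phi_{ji}}\Big)^{\frac\ell{\ell+1}},\qquad w_{ik}=\frac{\lambda_i}{\Phi_{ki}}\,w_{ij}^{-1/\ell}\quad(k\ge3).
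\end{equation}
Let $d$ be the signed distance to $\Sigma$, positive in $A_1$, and set $W\coloneqq w_{12}-w_{21}$. If $y\in A_i\cap B_3$ and $x\in\Sigma$ is a nearest point, then $\Phi_{ji}(y)\approx|d(y)|^{-n}m_{ji}(x,|d(y)|)$. So by \eqref{eq:growth} and \eqref{eq:EL},
\begin{equation}\label{eq:dist}
 |W|\approx|d|^\sigma,\qquad e\approx|d|^{-\sigma/\ell}\qquad\text{in }B_3 .
\end{equation}

\emph{Step 2: comparison with translates.}
Let $V$ be a function with $V=W$ outside $B_3$ and $V\ne0$ almost everywhere in $B_3$. We modify $w$ in $B_3$ by taking $w_{12}=V_+$, $w_{21}=V_-$, and the other weights from the second formula in \eqref{eq:EL}. Up to an additive constant, the energy of the new configuration is twice
\[
 \G(V)\coloneqq\iint V_+(x)V_-(y)K+\ell\int_{B_3}\big(\lambda_1\chi_{\{V>0\}}+\lambda_2\chi_{\{V<0\}}\big)|V|^{-1/\ell}.
\]
If it is finite, the class is still $\alpha$. Indeed, $\theta_3\to0$ at boundary points in $B_8$, and the change of the $\theta_i$ tends to zero at boundary points outside $\overline{B_3}$. So a linear homotopy has no zeros on large spheres. Hence $W$ minimizes $\G$.

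Take $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, and $\xi\in\R^n$. For small $t$ define $W_t$ by $W_t(x+t\eta(x)\xi)=W(x)$. After a change of variables, the integrands of $\G(W_t)$ are those of $\G(W)$ times factors which are uniformly smooth in $t$. Since $t=0$ is a minimum, $\G(W_t)\le\G(W)+C_\xi t^2$. On the other hand, a pointwise computation gives
\begin{multline*}
 \G(W)+\G(W_t)-\G(\max\{W,W_t\})-\G(\min\{W,W_t\})\\
 =\iint\Big[\big(W_+-(W_t)_+\big)(x)\,\big(W_--(W_t)_-\big)(y)\Big]_+K .
\end{multline*}
By minimality the left-hand side is at most $C_\xi t^2$. In particular, with $X=B_{3/2}\cap A_1\cap(A_2+t\xi)$ and $Y=B_{3/2}\cap A_2\cap(A_1+t\xi)$,
\begin{equation}\label{eq:shift}
 \int_X\int_Y|W(x)|\,|W(y)|\,K\le C_\xi t^2 .
\end{equation}

\emph{Step 3: flatness.}
The set $\Sigma\cap B_1$ meets all segments joining a ball in $A_1\cap B_1$ to a ball in $A_2\cap B_1$. So for fixed $R$ and small $t$ there are $\ageq(Rt)^{1-n}$ disjoint balls of radius $Rt$ centered on it. Given finitely many $\xi$, one of these balls $B'$ is such that the part of \eqref{eq:shift} over $B'\times B'$ is $O(t^{n+1})=o(t^{2\sigma})$ for each of them. A diagonal argument gives points $x_\nu\in\Sigma\cap B_1$ such that, for all $R$ and all $\xi\in\mathbb Q^n$, the part of \eqref{eq:shift} with $t=t_\nu$ over $B(x_\nu,Rt_\nu)^2$ is $o(t_\nu^{2\sigma})$.

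Along a subsequence $x_\nu\to x_\infty$, and $d_\nu\coloneqq t_\nu^{-1}d(x_\nu+t_\nu\,\cdot)\to d_\infty$ locally uniformly. Let $P=\{d_\infty>0\}$ and $Q=\{d_\infty<0\}$. By Lemma~\ref{la:cacc}, \eqref{eq:growth} and \eqref{eq:dist}, the functions $|d_\nu|^{-\sigma/\ell}$ are bounded in $L^1_{\rm loc}$. So $\{d_\infty=0\}$ is a null set. The density bounds then pass to the limit, and show that this set equals $\overline P\cap\overline Q$. It contains the origin.

By \eqref{eq:dist} and the choice of $x_\nu$, one of the open sets $P\cap(Q+\xi)$ and $Q\cap(P+\xi)$ is empty. This holds for rational $\xi$, hence for all $\xi$. So the midpoint of two points of $P$ never lies in $Q$, and conversely. Thus $\overline P$ and $\overline Q$ are convex, and they are complementary half-spaces. After a rotation, $d_\infty(x)=x_1$.

\emph{Step 4: normalization.}
Let $(g_{ij})$ be an antisymmetric matrix whose rows have sum zero. Replacing $w_{ij}$ by $\exp(g_{ij})w_{ij}$ preserves the constraint, the energy and the class. The entries $g_{k1},g_{k2}$, $k\ge3$, can be prescribed freely as long as their total sum is zero. Indeed, take $g_{12}=\sum_{k\ge3}g_{k1}$ and $g_{kk'}=(g_{k'1}+g_{k'2}-g_{k1}-g_{k2})/\ell$.

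In this way we make the $2\ell$ numbers $\Phi_{k1}(x_\infty),\Phi_{k2}(x_\infty)$ equal. A dilation of the chart then makes them equal to $1$. We keep the same $t_\nu$. Since the limit $x_1$ is homogeneous, we still have $d_\nu\to x_1$.

\emph{Step 5: the profile.}
Now (1) is clear, (4) follows from $\Phi_{kj}^\nu=t_\nu^n\Phi_{kj}(x_\nu+t_\nu\,\cdot)$, and (5) follows from \eqref{eq:growth} with $r=Rt_\nu$.

By \eqref{eq:dist}, a subsequence of $t_\nu^{-\sigma}w^\nu_{ij}$ converges weakly-$*$ in $L^\infty_{\rm loc}$ to $\tilde f\chi_{H_i}$, where $\tilde f\approx|x_1|^\sigma$. By (5) the functions $t_\nu^{-\sigma}\Phi^\nu_{ji}$ converge pointwise in $H_i$. So by \eqref{eq:EL} the convergence of the weights is pointwise too, and $\tilde f$ solves \eqref{eq:f}. Comparing the equations for $f$ and $\tilde f$, we see that the finite number $\Lambda=\sup|\log(\tilde f/f)|$ satisfies $(1+\frac1\ell)\Lambda\le\Lambda$. Hence $\tilde f=f$, which is (2).

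By \eqref{eq:EL}, (3) holds almost everywhere. It holds in $L^1$ because $w_{ik}\approx e$ on $A_i\cap B_3$, so that \eqref{eq:Ainfty} and \eqref{eq:growth} give equi-integrability.
\end{proof}

\section{Strict subadditivity}

\subsection{Joining two minimizers along their interfaces}
We start with the computation for the flat profile. Let $x^*=x/|x|^2$ and $f^*(x)\coloneqq f(x^*)=|x|^{-2\sigma}f(x)$. Let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$, and set
\[
 \langle g,g'\rangle\coloneqq\int_{H_1}\int_{H_1}g(x)g'(y)K(x,\bar y)\dx\dy .
\]
For $\rho>0$ write $I=\{|x|<\rho\}$, $O=\{|x|>\rho\}$, and $g_I=g\chi_I$, $g_O=g\chi_O$. Define
\begin{multline*}
 \mathcal R(\rho)\coloneqq\langle f_O,f_I^*\rangle-\langle f_I,f_O\rangle+\ell\int_{H_1\cap I}\big((f^*)^{-1/\ell}-f^{-1/\ell}\big)\dx\\
 +\ell\int_{H_1\cap O}\big(f^{-1/\ell}-(f^*)^{-1/\ell}\big)\frac{\mathrm dx}{|x|^{2n}} .
\end{multline*}

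\begin{lemma}\label{la:gain}
The function $\mathcal R$ is finite and continuous, and $\mathcal R(1)<0$.
\end{lemma}
\begin{proof}
Each of the six integrals scales like a power of $\rho$, so it suffices to take $\rho=1$. Let $\mathcal A\coloneqq\int_{H_1\cap\S^{n-1}}f^{-1/\ell}$, which is finite since $\sigma<\ell$. By inversion and polar coordinates, the last two terms add up to
\[
 2\ell\mathcal A\Big(\frac1{2\sigma+2\sigma/\ell}-\frac1{2\sigma}\Big)=-\frac{\mathcal A}{n-\sigma}.
\]
By \eqref{eq:f}, $\langle f_I,f_O\rangle\le\int_{H_1\cap I}f^{-1/\ell}<\infty$. Since $f\ge f^*$ on $O$, the first two terms add up to at most
\[
 \mathcal W\coloneqq\langle f_O,f_I^*\rangle-\langle f_I,f^*_O\rangle .
\]

Consider the measure $\mathfrak m=f(x)f^*(y)K(x,\bar y)\dx\dy$ on $H_1\times H_1$. It is invariant under dilations, so it is the product of $\mathrm d\log|y|$ and a measure $\mathfrak m_0$ on $\{|y|=1\}$. Integrating along the dilation orbits shows that $\langle f_O,f_I^*\rangle$ and $\langle f_I,f_O^*\rangle$ are the integrals of the positive and negative parts of $\log(|x|/|y|)$ with respect to $\mathfrak m_0$.

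By \eqref{eq:f}, the distribution of $y/|y|$ under $\mathfrak m_0$ has density $f^{-1/\ell}$ on the half-sphere. In particular $\mathfrak m_0$ has mass $\mathcal A$. Since $\mathfrak m$ is invariant under $(x,y)\mapsto(y^*,x^*)$, the variable $x/|x|$ has the same distribution. So $\log(x_1/|x|)$ and $\log(y_1/|y|)$ are integrable with the same integral.

Given $y$, the ratio $\tau=x_1/y_1$ has density proportional to $\tau^\sigma(1+\tau)^{-n-1}$, and
\[
 \int_0^\infty\tau^\sigma(1+\tau)^{-n-1}\dif\tau=\frac{\Gamma(1+\sigma)\Gamma(n-\sigma)}{n!}.
\]
Thus $\log\tau$ is integrable, and its mean is the logarithmic derivative of this expression in $\sigma$. We obtain
\[
 \mathcal W=\int\log\frac{x_1}{y_1}\dif\mathfrak m_0=\mathcal A\Big(\frac{\Gamma'}\Gamma(1+\sigma)-\frac{\Gamma'}\Gamma(n-\sigma)\Big).
\]
Since $\frac{\Gamma'}\Gamma(a)+\frac1a=\frac{\Gamma'}\Gamma(1+a)$, it follows that
\[
 \mathcal R(1)\le\mathcal A\Big(\frac{\Gamma'}\Gamma(1+\sigma)-\frac{\Gamma'}\Gamma(1+n-\sigma)\Big).
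\]
This is negative, because $\Gamma'/\Gamma$ is strictly increasing and $\sigma<n/2$.
\end{proof}

\begin{proposition}\label{pr:glue}
If $\alpha,\beta\ne0$ and both $\#_0\alpha$ and $\#_0\beta$ are attained, then $\#_0(\alpha+\beta)<\#_0\alpha+\#_0\beta$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{pr:flat} to both classes with the same sequence $t=t_\nu$. This gives minimizers $w^\nu$ in $\alpha$ and $\tilde w^\nu$ in $\beta$. Let $\iota$ be the inversion $x\mapsto x^*$ followed by the reflection $x_2\mapsto-x_2$. It preserves the orientation and both half-spaces $H_i$, and $f\circ\iota=f^*$. Here we use $n\ge2$. Set $\bar w^\nu\coloneqq\tilde w^\nu\circ\iota$.

Fix $\delta\in(0,\frac14)$. For $\rho\in[1,1+\delta]$ let $I$ and $O$ be as above, and let
\[
 \eta(x)\coloneqq\min\big\{1,\big||x|-\rho\big|/\delta\big\}^\kappa .
\]
Define $\hat w=\hat w^{\nu,\rho}$ as follows. Take $w^\nu$ on $O$ and $\bar w^\nu$ on $I$. Then multiply the weights with indices $12$, $21$ by $\eta^\ell$, and those with indices $1k$, $2k$, $k\ge3$, by $\eta^{-1}$. The constraint is preserved. For large $\nu$, the points of $w^\nu$ with labels $k\ge3$ all lie in $\{|x|>2\}$, and those of $\bar w^\nu$ all lie in $\{|x|<\frac12\}$.

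We estimate
\[
 Q_\nu(\rho)\coloneqq\frac{\F(\hat w)-\F(w^\nu)-\F(\bar w^\nu)}{4t^{2\sigma}}
\]
according to the labels of the pairs. The factor $4$ accounts for the two orders of a pair and the two half-spaces. The numbers (1)--(5) refer to Proposition~\ref{pr:flat}. For fixed $\delta$ all bounds are uniform in $\rho$.

\emph{Labels $1$ and $2$.} For pairs within $O$ or within $I$ the energy does not increase, since $\eta\le1$. Among the pairs which are removed, we only count those of $w^\nu$ between $I$ and $O$. By (2) and Fatou's lemma they contribute at most $-\langle f_I,f_O\rangle$ in the limit.

For the new pairs between $O$ and $I$ we have $\eta(x)^\ell\eta(y)^\ell\le(|x-y|/\delta)^{2\ell\kappa}$, and $2\ell\kappa>n$. So by (2) dominated convergence applies on $\{1/R<|x|,|y|<R\}$. By (5) for both configurations, the rest is small for large $R$. In the limit these pairs contribute at most $\langle f_O,f_I^*\rangle$.

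\emph{One label $i\le2$ and one label $k\ge3$.} First omit the factor $\eta^{-1}$. The points of $w^\nu$ with label $k$ now interact with $\bar w^\nu$ on $I$ instead of $w^\nu$. The change in energy is
\[
 2\sum_{i\le2}\sum_{k\ge3}\int_I(\bar w^\nu_{ik}-w^\nu_{ik})\,\Phi_{ki}^\nu .
\]
By (3), (4), (5) and $n-\sigma/\ell=2\sigma$, this gives the third term of $\mathcal R(\rho)$ in the limit. In the same way the points of $\bar w^\nu$ with label $k$ give the fourth term.

The factor $\eta^{-1}$ differs from one only in $G_\delta=\{||x|-1|\le2\delta\}$. Since $\kappa<1$, its mean over $\rho\in[1,1+\delta]$ is bounded independently of $x$ and $\delta$. By (3) and (4), its additional contribution to the mean of $Q_\nu$ is at most $C\int_{G_\delta}f^{-1/\ell}$ in the limit.

\emph{Two labels $k,k'\ge3$.} No such pairs are removed. The new ones contribute a sum of terms $\int_I\bar w^\nu_{k'k}\Phi_{kk'}^\nu$. Now $\int\bar w^\nu_{k'k}=\int\tilde w^\nu_{k'k}(y)|y|^{-2n}\dy$. So by (4) for both configurations these terms are $O(t^{2n})=o(t^{2\sigma})$.

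Altogether,
\[
 \limsup_{\nu\to\infty}\frac1\delta\int_1^{1+\delta}Q_\nu(\rho)\dif\rho\le\frac1\delta\int_1^{1+\delta}\mathcal R(\rho)\dif\rho+C\int_{G_\delta}f^{-1/\ell}.
\]
By Lemma~\ref{la:gain} the right-hand side is negative for small $\delta$. So for large $\nu$ we can choose $\rho$ with $\F(\hat w)<\#_0\alpha+\#_0\beta$.

It remains to identify the class. We have $\hat w=w^\nu$ on $\{|x|>2\}$ and $\hat w=\bar w^\nu$ on $\{|x|<\frac12\}$. Undoing the two rescalings, each of these regions exhausts the corresponding sphere up to a point. So the pairs within these regions carry energy $\#_0\alpha+\#_0\beta-o(1)$, and all other pairs carry energy $o(1)$. Lemma~\ref{la:sum}(2) gives $[\hat w]=\alpha+\beta$ for large $\nu$.
\end{proof}

\subsection{The limit of the minimal energy: Proof of Theorem~\ref{th:limit}}
\begin{proof}
Let $\underline m(\alpha)$ and $\overline m(\alpha)$ be the lower and upper limits of $L^{-n/s}\#_s\alpha$ as $s\to0^+$. By Proposition~\ref{pr:upper} we have $\overline m\le\#_0<\infty$, and by \eqref{eq:subadd} the function $\overline m$ is subadditive.

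Choose $s_\nu\to0$ and continuous $u_\nu\in\alpha$ with $L^{-n/s_\nu}\E_{s_\nu}(u_\nu)\to\underline m(\alpha)$. Proposition~\ref{pr:lower} gives configurations $w^1,\dots,w^k$ whose classes $\alpha_a$ add up to $\alpha$, and
\[
 \underline m(\alpha)\ge\sum_a\F(w^a)\ge\sum_a\#_0\alpha_a\ge\sum_a\overline m(\alpha_a)\ge\overline m(\alpha).
\]
So equality holds throughout. In particular $w^a$ attains $\#_0\alpha_a$, and $\alpha_a\ne0$ because $\F(w^a)>0=\#_00$. If $k\ge2$, Proposition~\ref{pr:glue} would give
\[
 \overline m(\alpha)\le\#_0(\alpha_1+\alpha_2)+\sum_{a\ge3}\#_0\alpha_a<\sum_a\#_0\alpha_a=\overline m(\alpha).
\]
Hence $k=1$, which proves (1). Now (2) is Proposition~\ref{pr:glue}. By (1), the argument applies to any sequence of minimizers with $s_\nu\to0$. So (3) follows from the last assertion of Proposition~\ref{pr:lower}.
\end{proof}

\subsection{Existence of minimizers: Proof of Theorem~\ref{th:main} and Corollary~\ref{co:degree}}
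\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that \eqref{eq:strict} fails along a sequence $s_\nu\to0$, with classes $\beta_\nu\notin\{0,\alpha\}$. Then $\#_{s_\nu}\beta_\nu\le\#_{s_\nu}\alpha\aleq L^{n/s_\nu}$. Proposition~\ref{pr:lower}, applied to almost minimizers in $\beta_\nu$, shows that $\beta_\nu=\beta$ is constant along a subsequence. By Theorem~\ref{th:limit}(1) we get $\#_0\alpha\ge\#_0\beta+\#_0(\alpha-\beta)$, which contradicts Theorem~\ref{th:limit}(2). So \eqref{eq:strict} holds for all $s$ below some $s_\alpha>0$.

For such $s$ take the decomposition from Theorem~\ref{th:identity}. By \eqref{eq:subadd} we have $\#_s\alpha\ge\#_s\alpha_1+\#_s(\alpha-\alpha_1)$. Since $\alpha_1\ne0$, inequality \eqref{eq:strict} forces $\alpha_1=\alpha$. Thus $\#_s\alpha$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:degree}]
Let $s_0$ be the smaller of the thresholds for the degrees $1$ and $2$. For $s<s_0$ the infimum $\#_s1$ is attained and $\#_s2<2\,\#_s1$. By \eqref{eq:subadd} and reflection, $\#_sd\le\#_s2+(|d|-2)\,\#_s1<|d|\,\#_s1$ for $|d|\ge2$.
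\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Lifting, degree, and distributional Jacobian revisited. \emph{Comm. Pure Appl. Math.}, 58:529--551, 2005.

\bibitem{BC} H.~Brezis and J.-M. Coron. Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.}, 92:203--215, 1983.

\bibitem{BN} H.~Brezis and L.~Nirenberg. Degree theory and BMO. I. Compact manifolds without boundaries. \emph{Selecta Math. (N.S.)}, 1:197--263, 1995.

\bibitem{CSV} E.~Cinti, J.~Serra, and E.~Valdinoci. Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces. \emph{J. Differential Geom.}, 112:447--504, 2019.

\bibitem{DGM} A.~Detaille, A.~Grzela, and K.~Mazowiecka. Existence of minimizing $n$-harmonic maps in homotopy classes by critical exponents. arXiv:2506.05060.

\bibitem{Giusti} E.~Giusti. \emph{Direct methods in the calculus of variations}. World Scientific, 2003.

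\bibitem{KM} T.~Kostrzewa and K.~Mazowiecka. Existence of minimal maps of degree one in $W^{\frac1p,p}(\S^1,\S^1)$ for $p\in[p',2]$, where $p'\approx1.13924$. arXiv:2508.00529.

\bibitem{Maggi} F.~Maggi. \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{MMS1} D.~Martino, K.~Mazowiecka, and A.~Schikorra. Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres. arXiv:2606.15644.

\bibitem{MMS2} D.~Martino, K.~Mazowiecka, and A.~Schikorra. On minimizing $W^{s,1/s}$-maps between circles. arXiv:2606.15713.

\bibitem{MS1} K.~Mazowiecka and A.~Schikorra. Minimal $W^{s,\frac ns}$-harmonic maps in homotopy classes. \emph{J. Lond. Math. Soc. (2)}, 108:742--836, 2023.

\bibitem{MS2} K.~Mazowiecka and A.~Schikorra. $s$-stability for $W^{s,n/s}$-harmonic maps in homotopy groups. arXiv:2308.14620.

\bibitem{M15} P.~Mironescu. Profile decomposition and phase control for circle-valued maps in one dimension. \emph{C. R. Math. Acad. Sci. Paris}, 353:1087--1092, 2015.

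\bibitem{N07} H.-M. Nguyen. Optimal constant in a new estimate for the degree. \emph{J. Anal. Math.}, 101:367--395, 2007.

\bibitem{R98} T.~Rivi\`ere. Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$. \emph{Comm. Anal. Geom.}, 6:427--483, 1998.

\bibitem{SV} O.~Savin and E.~Valdinoci. Regularity of nonlocal minimal cones in dimension 2. \emph{Calc. Var. Partial Differential Equations}, 48:33--39, 2013.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}. Princeton University Press, 1993.

\end{thebibliography}
\end{document}
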